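# Four bit patterns suffice: a short proof of fast sampling-based sketches for tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartworth and Woodruff showed that $\ell_0$ samplers and constant-distortion $\ell_1$ embeddings can be applied to rank-one tensors with two or three modes in nearly linear time. We give a short, self-contained proof of both theorems and of the sampling theorem behind them. One construction covers every sampling rate: at each bit position, we require the bits of the indices to be unrestricted, of even parity, all equal, or all zero. Its analysis is one product formula, and its summation algorithm is a four-line recursion. The proof also saves a logarithmic factor in the three-mode running time and gives smaller sketches.

## 1. Introduction

Throughout, $q\in\{2,3\}$, $n\ge 2$, $N=n^q$ and $0<\delta\le 1/2$. A tensor $X\in\mathbb R^N$ is indexed by $[n]^q$. A rank-one tensor is given by its $q$ factors. Running times count unit-cost arithmetic operations.

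### Previous results

Swartworth and Woodruff [SW] call a random set $S\subseteq[n]^q$ a *$p$-sample* if, for all $u\ne v$,
$$p/2\le\Pr(u\in S)\le p,\qquad \Pr(v\in S\mid u\in S)\le 2p .$$
Their main results are the following, with the numbering of the arXiv version.

* **Sampling (Theorem 2.4).** For every $p$ there is a $p$-sample over which a rank-one tensor can be summed in time $O(n)$ if $q=2$, and $O(n\log^2 n)$ if $q=3$.
* **$\ell_0$ sampling (Theorem 1.1).** There is a $\{0,\pm1\}$ sketch with $O(\log\frac1\delta\,\log^2 n\,(\log\log n+\log\frac1\delta))$ rows that returns a nonzero entry of $X$ with probability $1-\delta$. Given success, the entry is uniform up to a factor of $2$.
* **$\ell_1$ embedding (Theorem 1.2).** There is a sketch with $O(\log^4 n+\log^2\frac1\delta\,\log n)$ rows that has $O(1)$ contraction with probability $1-\delta$ and $O(1)$ dilation with constant probability.

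On rank-one tensors, both sketches cost $O(n)$ per row if $q=2$, and $O(n\log^2 n)$ per row if $q=3$.

I know of no other proof of these results and no later improvement. Related $\ell_1$ sketches for unstructured vectors [VZ, CW, MOW] do not address rank-one inputs. Recent work on Khatri–Rao sketches [BM, DHWZ] concerns Euclidean norms.

### Results proved here

Put $\tau=n$ if $q=2$, and $\tau=n\log n$ if $q=3$.

**Theorem 1 (sampling).** For each $p\in\{1,\frac12,\frac14,\dots\}$ there is a random set $S\subseteq[n]^q$ such that, for all $u\neq v$,
$$\Pr(u\in S)=p,\qquad \Pr(v\in S\mid u\in S)\le 2p .$$
Every rank-one tensor can be summed over $S$ in worst-case time $O(\tau)$.

Rounding an arbitrary $p\in(0,1]$ down to a power of two gives a $p$-sample in the sense of [SW].

**Theorem 2 ($\ell_0$ sampling).** There are a random $\{0,\pm1\}$ matrix $M$ with $m=O(\log\frac1\delta\,\log n\,\log\frac n\delta)$ rows and a decoder with the following property. For every $X\ne0$, with probability at least $1-\delta$, the decoder given $MX$ returns a pair $(u,X_u)$ with $u\in\operatorname{supp}X$. Conditioned on this event, each $u\in\operatorname{supp}X$ is returned with probability in
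$$\left[\frac{1}{2|\operatorname{supp}X|},\ \frac{2}{|\operatorname{supp}X|}\right].$$
The matrix can be applied to a rank-one tensor in time $O(m\tau)$.

**Theorem 3 ($\ell_1$ embedding).** There is a random matrix $M$ with $m=O(\log^3 n+\log^2\frac1\delta\,\log n)$ rows such that, for every $X$,
$$\Pr\left(\|MX\|_1\ge\tfrac1{32}\|X\|_1\right)\ge1-\delta,\qquad \Pr\left(\|MX\|_1\le100\|X\|_1\right)\ge0.9 .$$
The matrix can be applied to a rank-one tensor in time $O(m\tau)$.

Each theorem implies the corresponding statement of [SW].

### What is new

The main new idea is the construction in Section 2. For three modes, [SW] use different samples in three ranges of $p$. In the range $n^{-2}<p<n^{-1}$, they split the sum into four banded Toeplitz-like products. They cut each band into triangles, cut the triangles recursively into squares, and apply fast Toeplitz multiplication to the squares. Pair probabilities need a further case analysis. Here the identities (2) and (3) replace all of this.

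The applications also become shorter.

* For $\ell_0$ sampling, one test both recognizes and recovers a singleton.
* For $\ell_1$ embedding, we group coordinates by rank and apply one Chernoff bound to all rows together. This removes the distinction between heavy and light levels, the Chebyshev-then-Chernoff lemma, and the fourth-moment argument. Only one parameter has to be chosen.

Several ideas are borrowed. From [SW] we keep the notion of a $p$-sample, random permutations and signs along the modes, and the use of an independent sample for each row of the embedding. Recursion (3) is in the style of Yates's algorithm [Y], and its parity rule is a step of the Walsh–Hadamard transform. Fast transforms for tensor sketching go back to [P, PP]. Subsampling followed by a singleton test is the standard approach to $\ell_0$ sampling [CF]. The multilevel $\ell_1$ sketch, with its split into large, medium and small coordinates, follows [VZ, CW].

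### Conventions

By padding with zeros, we assume $n=2^r$ with $r\ge3$. Restricting a sample to the original indices preserves Theorem 1. Replacing $\delta$ by $\delta/5$, we assume $\delta\le1/10$. We write $X_S$ for $X$ with the entries outside $S$ set to zero.

We use two textbook tail bounds. Let $Z$ be a sum of $R$ independent variables with values in $[0,b]$, and let $\mu=\mathbb EZ$. Then
$$\Pr(|Z-\mu|>\varepsilon bR)\le2e^{-2\varepsilon^2R}\ \ \text{(Hoeffding)},\qquad \Pr(Z\le\mu/2)\le e^{-\mu/(8b)}\ \ \text{(Chernoff)}.$$

## 2. The sample: proof of Theorem 1

If $p<1/N$, let $S$ be a uniformly random singleton with probability $pN$, and empty otherwise. So assume $p=2^{-k}$ with $0\le k\le qr$.

**The patterns.** Define sets $P_e\subseteq\{0,1\}^q$ of size $2^{q-e}$ as follows.

| | $P_0$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|---|
| $q=2$ | all words | $00,\ 11$ | $00$ | |
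| $q=3$ | all words | $000,\ 011,\ 101,\ 110$ | $000,\ 111$ | $000$ |

Fix a word of $P_e$ and a set $J\subseteq[q]$ of size $j$. By inspection, the number of words of $P_e$ that agree with the fixed word outside $J$ is
$$2^{\max(0,\,j-e)}.\tag{1}$$

**The construction.** Split $k$ as evenly as possible among the $r$ bit positions:
$$k=e_1+\dots+e_r,\qquad e_t\in\{\lfloor k/r\rfloor,\lceil k/r\rceil\}.$$
Identify $[n]$ with $\{0,1\}^r$ and put
$$D=\{(i_1,\dots,i_q):\ \text{for every } t,\text{ the } t\text{-th bits of } i_1,\dots,i_q \text{ form a word of } P_{e_t}\}.$$
Choose independent uniform permutations $\pi_1,\dots,\pi_q$ of $[n]$. Write $\pi(u)=(\pi_1(u_1),\dots,\pi_q(u_q))$, and let $S=\pi^{-1}(D)$.

**Probabilities.** The point $\pi(u)$ is uniform and $|D|=\prod_t2^{q-e_t}=pN$. Hence $\Pr(u\in S)=p$.

Let $u\ne v$ differ exactly in the modes $J$, and put $j=|J|$. Condition on $\pi(u)=w$ for some $w\in D$. By (1), the number of points of $D$ that agree with $w$ outside $J$ is
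$$\prod_{t=1}^r2^{\max(0,\,j-e_t)}=\max(1,\ pn^j).\tag{2}$$
The equality holds because the $e_t$ differ by at most one, so the integers $j-e_t$ are all nonnegative or all nonpositive.

One of these points is $w$, so there are at most $pn^j$ others. The point $\pi(v)$ is uniform among the $(n-1)^j$ points that differ from $w$ exactly in $J$. Therefore
$$\Pr(v\in S\mid \pi(u)=w)\le\frac{pn^j}{(n-1)^j}\le\left(\frac87\right)^3p<2p .$$

**Summation.** After permuting the entries of each factor, we must sum over $D$. For $q=3$, put
$$F(x,y,z)=\sum_{(i_1,i_2,i_3)\in D}x_{i_1}y_{i_2}z_{i_3}.$$
Split $x$ into halves $x^0,x^1$ according to bit $t$ of the index, and likewise $y$ and $z$. Let $F'$ be the analogous trilinear form on the other $r-1$ bit positions. Then $F(x,y,z)=\sum_{abc\in P_{e_t}}F'(x^a,y^b,z^c)$. With $x^\pm=x^0\pm x^1$, and likewise $y^\pm$ and $z^\pm$, trilinearity gives
$$F(x,y,z)=\begin{cases}
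F'(x^+,y^+,z^+)&\text{if }e_t=0,\\
\frac12F'(x^+,y^+,z^+)+\frac12F'(x^-,y^-,z^-)&\text{if }e_t=1,\\
F'(x^0,y^0,z^0)+F'(x^1,y^1,z^1)&\text{if }e_t=2,\\
F'(x^0,y^0,z^0)&\text{if }e_t=3.
\end{cases}\tag{3}$$
When no bit positions remain, the form is a product of three numbers. The running time thus satisfies $T(n)\le2T(n/2)+O(n)$, so it is $O(n\log n)$.

For $q=2$, first remove the positions with $e_t=0$ or $e_t=2$, using the two-factor versions of the first and last rules. Each removal halves the length without branching, so the total cost is $O(n)$. All remaining positions have pattern $\{00,11\}$, so what is left is an inner product. ∎

## 3. Isolation and signs

From now on, a *sample of rate $p$* is the set $S$ of Theorem 1. For every $A\subseteq[n]^q$ and $u\in A$, a union bound conditioned on $u\in S$ gives
$$p\,(1-2p|A|)\le\Pr(S\cap A=\{u\})\le p.\tag{4}$$

A *sign tensor* $\sigma$ is the tensor product of $q$ independent uniform vectors in $\{\pm1\}^n$. For every fixed tensor $Y$ and index $u$,
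$$\mathbb E\langle\sigma,Y\rangle^2=\|Y\|_2^2,\qquad \Pr\big(|\langle\sigma,Y\rangle|\ge|Y_u|\big)\ge\tfrac18.\tag{5}$$

The identity holds because $\mathbb E\,\sigma_u\sigma_v=0$ for $u\ne v$. For the inequality, first consider a single mode and fix all signs except the one multiplying $Y_u$. For every real $c$, one of $|c+Y_u|$ and $|c-Y_u|$ is at least $|Y_u|$. So the probability is at least $1/2$. For $q$ modes, contract $Y$ with the sign vectors one mode at a time. By the one-mode case, each step retains an entry of magnitude at least $|Y_u|$ with conditional probability at least $1/2$. This gives probability at least $2^{-q}\ge1/8$.

Every measurement below is a multiple of $\langle\mathbf 1,X_S\rangle$ or $\langle\sigma,X_S\rangle$, where $\mathbf 1$ is the all-ones tensor. If $X$ has rank one, the signs can be absorbed into its factors. Each measurement then costs $O(\tau)$ by Theorem 1. This proves the running times in Theorems 2 and 3.

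## 4. The $\ell_0$ sampler: proof of Theorem 2

**The sketch.** Let $K=\lceil100\ln(2/\delta)\rceil$ and $R=\lceil C\ln(N/\delta)\rceil$, where $C$ is a large absolute constant. For each of the $L=O(\log n)$ rates $p=1,\frac12,\dots,\frac1{8N}$, store the following, with all random choices independent.

* $R$ *probes*. A probe draws a sample $S$ of rate $p$ and stores $\langle\mathbf 1,X_S\rangle$.
* $K$ *trials*. A trial draws a sample $S$ of rate $p$ and sign tensors $\sigma^1,\dots,\sigma^R$. It stores $a=\langle\mathbf 1,X_S\rangle$ and all the values $\langle\sigma^i,X_S\rangle$.

There are $O(LKR)$ rows, as claimed, with entries in $\{0,\pm1\}$.

**The decoder.** A trial *accepts* an index $u$ if $a\ne0$ and $\langle\sigma^i,X_S\rangle=a\sigma^i_u$ for all $i$. Let $\hat p$ be the smallest rate at which at least $R/32$ probes are nonzero. Find the first trial of rate $\hat p$ that accepts some $u$, and return $(u,a)$, breaking ties arbitrarily. If there is no such rate or trial, report failure.

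**Two likely events.** Let $A=\operatorname{supp}X$ and $s=|A|$. A trial with $S\cap A=\{u\}$ always accepts $u$, with $a=X_u$. Consider the following events.

1. At every rate $p$, the fraction of nonzero probes is within $1/64$ of its mean $\theta(p)$.
2. No trial accepts an index $u$ unless $S\cap A=\{u\}$.

If $a\ne0$ and $S\cap A\ne\{u\}$, then $X_S-a\mathbf 1_{\{u\}}\ne0$. By (5), the trial then accepts $u$ with probability at most $(7/8)^R$. Together with Hoeffding's inequality, this shows that both events hold except with probability
$$2Le^{-2R/64^2}+LKN(7/8)^R\le\eta:=\frac{\delta}{2N},$$
provided $C$ is large enough.

**The selected rate.** A probe is nonzero if $|S\cap A|=1$, and zero if $S\cap A=\emptyset$. So (4) and a union bound give
$$ps(1-2ps)\le\theta(p)\le ps .$$
One of our rates, $p^*$, satisfies $1/16<p^*s\le1/8$, and hence $\theta(p^*)>3/64$. On event 1, therefore, $\hat p$ exists, $\hat p\le p^*$, and $\theta(\hat p)\ge1/64$. Thus $p=\hat p$ satisfies
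$$1/64\le ps\le1/8.\tag{6}$$

**The output distribution.** Compare the decoder with an ideal one that knows $X$. The ideal decoder uses rate $\hat p$ if event 1 holds, and $p^*$ otherwise. It returns the entry isolated by the first trial of that rate with $|S\cap A|=1$. The two decoders agree except with probability $\eta$.

Condition on the probes. This fixes the ideal decoder's rate $p$, which satisfies (6), and does not affect the trials. Put $\alpha_u=\Pr(S\cap A=\{u\})$ and $\alpha=\sum_{u\in A}\alpha_u$. By (4) and (6), we have $\frac34p\le\alpha_u\le p$ and $\alpha\ge3/256>1/100$. The ideal decoder returns $u$ with probability
$$\frac{\alpha_u}{\alpha}\left(1-(1-\alpha)^K\right),\qquad\text{where}\quad\frac3{4s}\le\frac{\alpha_u}\alpha\le\frac4{3s}\quad\text{and}\quad(1-\alpha)^K\le\frac\delta2 .$$

Average over the probes, and recall that $\delta\le0.1$ and $\eta\le0.05/s$. The real decoder returns each pair $(u,X_u)$, $u\in A$, with probability in $[0.6/s,\,1.4/s]$. It succeeds with probability at least $1-\delta/2-\eta\ge1-\delta\ge0.9$. Dividing by the success probability gives conditional probabilities in $[0.5/s,\,2/s]$. ∎

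The same division shows that the bounds also hold conditioned on the decoder not reporting failure.

## 5. The $\ell_1$ embedding: proof of Theorem 3

**The sketch.** Let $B$ be the least power of two with $B\ge512\ln(N/\delta)$. Let $H=\lfloor\log_BN\rfloor+1$, so that $H\le\ln N\le B/512$. For each level $h=1,\dots,H$, put $p_h=1/(4B^h)$ and take $B^2$ rows of the form
$$X\longmapsto\frac{\langle\sigma,X_S\rangle}{B^2p_h}.$$
Each row has its own independent sample $S$ of rate $p_h$ and its own independent sign tensor $\sigma$. The number of rows is
$$HB^2=O\left(\log n\,\log^2\tfrac n\delta\right)=O\left(\log^3n+\log^2\tfrac1\delta\,\log n\right).$$

For the analysis, assume $\|X\|_1=1$ and rank the entries by decreasing magnitude, breaking ties arbitrarily. The entry of rank $j$ has magnitude at most $1/j$. Let $I_h$ be the set of indices with rank in $[B^{h-1},B^h)$. The sets $I_1,\dots,I_H$ partition $[n]^q$, and
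$$|I_h|<B^h,\qquad |X_u|\le B^{1-h}\quad\text{for }u\in I_h.\tag{7}$$

**Lower bound.** Associate a variable $Z$ with each row. For a row of level $h$, set $Z=|X_u|/(B^2p_h)$ if $S\cap I_h$ is a singleton $\{u\}$ and $|\langle\sigma,X_S\rangle|\ge|X_u|$. Otherwise set $Z=0$.

These variables are independent, and their sum is at most $\|MX\|_1$. By (7), they lie in $[0,4/B]$. By (4), each $u\in I_h$ satisfies $S\cap I_h=\{u\}$ with probability at least $p_h/2$. Applying (5) conditionally on $S$, we get
$$\mathbb EZ\ge\sum_{u\in I_h}\frac{p_h}2\cdot\frac18\cdot\frac{|X_u|}{B^2p_h}=\frac{\|X_{I_h}\|_1}{16B^2}.$$
The sum over all rows thus has mean at least $1/16$. By Chernoff's inequality,
$$\Pr\left(\|MX\|_1<\tfrac1{32}\right)\le e^{-B/512}\le\delta .$$

**Upper bound.** At level $h$, split the indices into three parts.

* The *head* is the union of the $I_g$ with $g\le h-3$. It has fewer than $B^{h-3}$ elements, so a sample of level $h$ meets it with probability at most $1/(4B^3)$. The probability that any of the $HB^2$ samples meets its head is at most $H/(4B)<0.01$.

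* The *middle* $U_h$ is the union of the $I_g$ with $|g-h|\le2$. By the triangle inequality, $\mathbb E|\langle\sigma,X_{S\cap U_h}\rangle|\le p_h\|X_{U_h}\|_1$.

* The *tail* $V_h$ is the union of the $I_g$ with $g\ge h+3$. By (7), $\|X_{V_h}\|_2^2\le\|X_{V_h}\|_\infty\le B^{-h-2}=4p_h/B^2$. By Cauchy–Schwarz and (5),
$$\mathbb E|\langle\sigma,X_{S\cap V_h}\rangle|\le\left(p_h\|X_{V_h}\|_2^2\right)^{1/2}\le2p_h/B .$$

Let $W$ be the sum, over all rows, of
$$\frac{|\langle\sigma,X_{S\cap U_h}\rangle|+|\langle\sigma,X_{S\cap V_h}\rangle|}{B^2p_h}.$$
Each index lies in at most five of the sets $U_h$, so
$$\mathbb EW\le\sum_{h=1}^H\left(\|X_{U_h}\|_1+\frac2B\right)\le5+\frac{2H}B<6 .$$
If no sample meets its head, then $\|MX\|_1\le W$. Markov's inequality now gives
$$\Pr(\|MX\|_1>100)\le0.01+0.06<0.1 .\qquad∎$$

**Remark.** The construction does not settle the question in [SW] about four or more modes. For $q=4$ and $e=2$, property (1) would require four words of $\{0,1\}^4$ at pairwise Hamming distance at least $3$. Their balls of radius one would be disjoint and contain $20>16$ words, which is impossible.
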